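\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage[htt]{hyphenat}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}

\newcommand{\onlinemax}{\texttt{Online-$(k,d)$-Max-Matching}}
\newcommand{\onlinemin}{\texttt{Online-$(k,d)$-Min-Matching}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Short Proofs for Online Hypergraph Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the ridesharing model of Pavone, Saberi, Schiffer and Tsao, in which users arrive one at a time, stay for $d$ timesteps, and may be served in groups of at most $k$. Their main theorem states that, for $k\ge 3$, the best competitive ratio for utility maximization is $\frac1d$, and that it can be reached in polynomial time when $k$ is fixed.

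We give a short proof. It is enough to accept, at every $d$th arrival from a random starting point, the heaviest hyperedge that this arrival reveals. The analysis takes one paragraph, the running time is linear for every $k$, and the guarantee for the original algorithm follows as a corollary. We also reprove their theorem that a thresholding algorithm is $\frac32$-competitive for cost minimization when $k=2$. Here a charging argument on single edges replaces an induction over alternating paths.
\end{abstract}

\section{Introduction}

A ridesharing platform saves vehicles by pooling passengers, but it cannot keep a passenger waiting for long. It must therefore commit to some groups before it knows which requests will come next.

Pavone, Saberi, Schiffer and Tsao \cite{PSST} model this as online matching in a weighted hypergraph. Each user is a vertex that remains available for $d$ timesteps, and each possible ride is a hyperedge with at most $k$ vertices. They determine the optimal competitive ratio in two settings. It is $\frac1d$ when the weights are utilities and $k\ge3$. It is $\frac32$ for deterministic algorithms when the weights are monotone costs and $k=2$. In both settings most of the work lies in the analysis of the algorithm. We show that both analyses can be done by assigning one number to each vertex and looking at one optimal edge at a time.

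\subsection{Contributions}

Our first contribution is a short proof of the main theorem of \cite{PSST}, which consists of Theorems~1 and~3 there.\footnote{Theorem numbers and comparisons of proofs refer to the arXiv version of \cite{PSST}. We have not consulted the full text of the journal version.} We prove it with a better running time.

\medskip
\noindent\textbf{Main Theorem.} \emph{For all $k\ge3$ and $d\ge1$, the optimal competitive ratio for \onlinemax{} is $\frac1d$. It is attained by a randomized algorithm that runs in linear time, even if $k$ is part of the input.}
\medskip

The algorithm of \cite{PSST} cuts time into randomly shifted batches and approximates the best matching in each. Greedy matching loses a factor of $k$ in this step. To win it back, that proof separates short hyperedges from long ones, counts the shifts that preserve a short one, and enumerates all matchings of long ones, in time $O(|E|^{k+1})$. Our observation is that a batch only has to pay for \emph{one} optimal hyperedge, the one completed by its last vertex. The heaviest hyperedge of the batch does this. So we need no offline approximation guarantee, no division by length and no enumeration. The same argument covers the algorithm of \cite{PSST}, and it raises their guarantee for plain greedy batching from $\frac1{kd}$ to $\frac1d$.

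Our second contribution is a short proof that their algorithm \texttt{Risk-Threshold} is $\frac32$-competitive for \onlinemin{} with $k=2$ \cite[Theorem~5]{PSST}. The original proof treats alternating cycles and four kinds of alternating paths, using an induction with several base cases. Ours rests on one elementary inequality. The same way of charging gives a deterministic $\frac{k+1}2$-competitive algorithm for every $k$.

No proof below relies on a cited result.

\subsection{Organization}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:related} describes earlier work and the ideas we take from it. Section~\ref{sec:max} proves the Main Theorem. Section~\ref{sec:min}, which is independent of Section~\ref{sec:max}, treats cost minimization. Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

We use the model of \cite{PSST}. The vertex set is $V=\{1,\dots,n\}$. Vertex $i$ is \emph{present} at timesteps $i,\dots,i+d-1$, and it is \emph{critical} at the last of these.

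\begin{definition}[Shareability Hypergraph]
An instance is a hypergraph $H=(V,E,w)$ with weights $w(e)\ge0$, in which every edge $e$ satisfies $1\le|e|\le k$ and $\max e-\min e<d$.
\end{definition}

An edge $e$ and its weight are revealed at time $\max e$. An online algorithm may select $e$ at any time when all of its vertices are present. Selections are final, and the selected edges must be pairwise disjoint. We write $w(M)=\sum_{e\in M}w(e)$ for the weight of the resulting matching $M$.

\begin{definition}[\onlinemax{}]
The objective is to maximize $w(M)$.
\end{definition}

\begin{definition}[\onlinemin{}]
Every singleton $\{i\}$ is an edge, whose weight $w_i$ is the cost of serving $i$ alone. A vertex that would leave unmatched is served alone, so $M$ is a partition of $V$. The objective is to minimize $w(M)$.
\end{definition}

Let $\OPT$ denote the optimal value in hindsight. An algorithm is \emph{$\rho$-competitive} if on every instance $\mathbb E[w(M)]\ge\rho\cdot\OPT$ (for maximization) or $\mathbb E[w(M)]\le\rho\cdot\OPT$ (for minimization). The instance is fixed before the algorithm makes its random choices.

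\section{Related Work}\label{sec:related}

This paper draws on two lines of work, matching with deadlines and online selection.

For utility maximization on graphs with deadlines, Ashlagi et al.\ \cite{Ashlagi} give a $\frac14$-competitive algorithm. Its analysis, like ours, bounds the optimum by a sum over vertices. The hypergraph model is due to \cite{PSST}, which is the closest work to ours, and we know of no other proofs of its theorems. Huang et al.\ \cite{Huang} study unweighted graphs with arbitrary deadlines. Building on Devanur, Jain and Kleinberg \cite{DJK}, they divide the gain of a matched edge between an \emph{active} endpoint, whose deadline caused the match, and a \emph{passive} one. Models that charge for waiting, such as \cite{Ahmadian,KN}, have a different objective.

In online selection, one of $d$ numbers must be accepted as they are shown in adversarial order. It is folklore that a random guess is optimal, and that truncated geometric sequences show this; see \cite[Section~1]{GS}. Dividing requests into classes and serving one random class is the method of ``classify and randomly select'' \cite{ABFR}. For intervals of equal length, Fung, Poon and Zheng \cite{FPZ} choose at random between the odd and the even time slots, and keep the heaviest interval that arrives in each chosen slot.

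We use these ideas as follows. The random shift and the algorithms \texttt{Randomized-Batching}, \texttt{Depth-$k$ Greedy} and \texttt{Risk-Threshold} are from \cite{PSST}. So are the hard instances in Theorem~\ref{thm:ub} and Lemma~\ref{lem:lb}, up to small changes. In Theorem~\ref{thm:ub} the folklore geometric weights replace an induction in \cite{PSST}. Algorithm~\ref{alg:heaviest} is a random selection among classes in the style of \cite{ABFR,FPZ}. Section~\ref{sec:min} uses the active and passive roles of \cite{Huang}. Vertex charges also appear in \cite{PSST}, where the cost of a pair is divided in proportion to the individual costs. Checking those charges edge by edge gives the ratio $\frac{1+\sqrt5}2$ \cite[Theorem~4]{PSST}. What we add is the observation that one edge per batch suffices, and an asymmetric division of costs for which the edge-by-edge check gives $\frac32$.

\section{Utility Maximization: \onlinemax{}}\label{sec:max}

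The Main Theorem is the combination of Theorem~\ref{thm:ub}, which rules out any ratio above $\frac1d$, and Theorem~\ref{thm:alg}, which attains it.

\subsection{Upper Bounds}

\begin{theorem}[Upper bound]\label{thm:ub}
For $k\ge3$, every $\rho$-competitive randomized algorithm for \onlinemax{} has $\rho\le\frac1d$.
\end{theorem}

\begin{proof}
Take $n=2d-1$ and the edges $e_t=\{t,\,d,\,t+d-1\}$ for $1\le t\le d$. They all contain vertex $d$, so at most one is selected. Also, $e_t$ can be selected only at time $t+d-1$. Fix $x>1$. For $1\le s\le d$, let $H_s$ be the instance in which $e_t$ has weight $x^t$ if $t\le s$, and weight $0$ otherwise.

On $H_d$, some edge $e_s$ is selected with probability at most $\frac1d$. The same holds on $H_s$, because the two instances agree through time $s+d-1$. In $H_s$ we have $\OPT=x^s$, and every edge other than $e_s$ weighs at most $x^{s-1}$. Hence $\rho x^s\le\frac1d x^s+x^{s-1}$, that is, $\rho\le\frac1d+\frac1x$. Let $x\to\infty$. \qed
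\end{proof}

\subsection{Algorithms}

\begin{algorithm}[h]
\caption{\texttt{Heaviest-Edge}}\label{alg:heaviest}
Choose a uniformly random residue $Z$ modulo $d$\;
\For{each arriving vertex $t$ with $t\equiv Z \pmod d$}{
Select a heaviest edge among those revealed at time $t$, if there are any\;
}
\end{algorithm}

\begin{theorem}[Performance of \texttt{Heaviest-Edge}]\label{thm:alg}
For all $k$ and $d$, Algorithm~\ref{alg:heaviest} is $\frac1d$-competitive for \onlinemax{} and runs in linear time.
\end{theorem}

\begin{proof}
An edge revealed at time $t$ lies in $\{t-d+1,\dots,t\}$. These vertices are present at time $t$, and the intervals for different $t\equiv Z$ are disjoint, so all selections are legal. Let $m_t$ be the largest weight revealed at time $t$, or $0$ if no edge is revealed. All edges revealed at time $t$ contain $t$, so an optimal matching has at most one of them. Therefore
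\begin{equation}\label{eq:main}
\OPT\;\le\;\sum_{t\in V}m_t\;=\;d\cdot\mathbb E\Bigl[\,\sum_{t\in V,\ t\equiv Z}m_t\Bigr].
\end{equation}
The sum in brackets is the weight that the algorithm collects. Each edge is examined at most once, which gives the running time. \qed
\end{proof}

This completes the proof of the Main Theorem.

Inequality \eqref{eq:main} also applies to the particular algorithm in \cite[Theorem~3]{PSST}, which we now recall. \texttt{Randomized-Batching} chooses $Z$ as above and partitions $V$ into the batches $V\cap\{t-d+1,\dots,t\}$, for integers $t\equiv Z$. When a batch is complete, it selects the matching that an offline subroutine finds in that batch. The subroutine \texttt{Greedy} scans the edges from heaviest to lightest and keeps each one that is disjoint from those already kept. The subroutine \texttt{Depth-$k$ Greedy} lists all matchings in which every edge meets both the first $k$ and the last $k$ vertices of the batch. It completes each of them with \texttt{Greedy} and returns the heaviest result.

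\begin{corollary}\label{cor:batch}
\texttt{Randomized-Batching} is $\frac1d$-competitive with either \texttt{Greedy} or \texttt{Depth-$k$ Greedy}. For fixed $k$, the calls to \texttt{Depth-$k$ Greedy} take total time $O(|E|^{k+1})$.
\end{corollary}

\begin{proof}
\texttt{Greedy} keeps a heaviest edge of the batch. \texttt{Depth-$k$ Greedy} does at least as well, because the empty matching is on its list. So for each $t\in V$ with $t\equiv Z$, the batch ending at $t$ yields at least $m_t$, and \eqref{eq:main} gives the ratio. A listed matching has at most $k$ edges, since each edge uses one of the first $k$ vertices. A batch with $q\ge1$ edges thus has $O(q^k)$ candidates, and after one sort each is checked and completed in time $O(q)$. Sum over the batches. \qed
\end{proof}

\begin{remark}
Algorithm~\ref{alg:heaviest} selects an edge only at the moment it is revealed. Theorem~\ref{thm:alg} therefore still holds if each vertex $i$ stays for an unobserved number $d_i\le d$ of timesteps, where every edge consists of vertices that are present together at some time.
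\end{remark}

\section{Cost Minimization: \onlinemin{}}\label{sec:min}

In this section we give each vertex $i$ a charge $y_i$, and write $y(S)=\sum_{i\in S}y_i$. Suppose that
\begin{equation}\label{eq:fit}
y(e)\ge w(e)\ \text{ for all } e\in M,
\qquad\text{and}\qquad
y(f)\le\rho\, w(f)\ \text{ for all } f\in E .
\end{equation}
Both $M$ and an optimal solution partition $V$, so summing gives $w(M)\le y(V)\le\rho\cdot\OPT$. This is the usual method of dual fitting.

\subsection{Ridesharing Assumptions}

As in \cite{PSST}, we assume throughout this section that removing passengers never makes a ride more expensive.

\begin{assumption}[Monotonicity]
Every nonempty subset of an edge $e$ is an edge of weight at most $w(e)$.
\end{assumption}

Costs in \cite{PSST} are also subadditive: splitting an edge never lowers its total cost. Our guarantees do not need this, and the instances in Lemma~\ref{lem:lb} satisfy it.

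Both algorithms below act when a vertex is critical, and we call this moment its \emph{turn}. Their analyses use only one fact about time: all vertices of an edge are present at the first of their turns. So they also hold for heterogeneous deadlines, as does \cite[Theorem~5]{PSST}. In that setting simultaneous turns may be taken in any order.

\subsection{The $k=2$ Case}

We begin with the lower bound of \cite[Lemma~3]{PSST}. The construction there has three vertices present at once, so we make the condition $d\ge3$ explicit.

\begin{lemma}[Lower bound]\label{lem:lb}
For $k=2$ and $d\ge3$, the competitive ratio is at least $\frac32$ for deterministic algorithms and at least $\frac54$ for randomized ones.
\end{lemma}

\begin{proof}
Take $n=d+1$. Vertices $1,2,3$ and $d+1$ cost $1$, and all others cost $0$. The pairs are $\{1,2\}$, $\{1,3\}$ and $\{j,d+1\}$, each of cost $1$, where $j\in\{2,3\}$. Then $\OPT=2$, and every solution that does not pair $1$ with $5-j$ costs at least $3$. Vertex $1$ is served before $j$ is revealed. So for one of the two values of $j$, the algorithm pays at least $3$ with probability at least $\frac12$, and with certainty if it is deterministic. \qed
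\end{proof}

Write $w_{ij}$ for the cost of a pair $\{i,j\}\in E$. We delete pairs with $w_i=w_j=0$, which does not change $\OPT$. The remaining pairs have $w_{ij}\ge\max(w_i,w_j)>0$. Define the \emph{saving} $s_{ij}$ of a pair by
\begin{equation}\label{eq:saving}
w_i+w_j=(1+s_{ij})\,w_{ij},
\end{equation}
and note that $s_{ij}\le1$. In \cite{PSST} pairs are ranked by the risk $w_{ij}/(w_i+w_j)=1/(1+s_{ij})$, and are accepted if the risk is at most $\frac23$. Algorithm~\ref{alg:risk} is the same rule, written in terms of savings.

\begin{algorithm}[h]
\caption{\texttt{Risk-Threshold} with threshold $\frac23$ \cite{PSST}}\label{alg:risk}
\For{each vertex $i$ that is unserved at its turn}{
Among the present unserved neighbors of $i$, find $j$ with the largest $s_{ij}$\;
If $j$ exists and $s_{ij}\ge\frac12$, select $\{i,j\}$. Otherwise serve $i$ alone\;
}
\end{algorithm}

\begin{theorem}\label{thm:risk}
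Algorithm~\ref{alg:risk} is $\frac32$-competitive for \onlinemin{} with $k=2$.
\end{theorem}

The only calculation in the proof is the following.

\begin{observation}\label{obs:key}
If $s_{ij}\ge\frac12$, then
\[
w_{ij}-\frac{w_j}2\;\le\;\frac{w_i}{2s_{ij}}\;\le\;\frac32\,w_{ij}-w_j .
\]
\end{observation}

\begin{proof}
Let $\delta=w_{ij}-w_j\ge0$. By \eqref{eq:saving}, $w_i=s_{ij}w_{ij}+\delta$. Subtracting $\frac12w_{ij}$ from all three expressions turns the claim into $\frac\delta2\le\frac\delta{2s_{ij}}\le\delta$, which holds because $\frac12\le s_{ij}\le1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:risk}]
If the pair $\{i,j\}$ is selected at the turn of $i$, call $i$ \emph{active} and $j$ \emph{passive}, and set
\[
y_i=\frac{w_i}{2s_{ij}},\qquad y_j=\frac{w_j}2 .
\]
A vertex $i$ that is served alone gets $y_i=w_i$. By the left inequality of Observation~\ref{obs:key}, the charges pay for every selected edge. Every vertex $v$ has $y_v\le w_v$, so the second condition of \eqref{eq:fit} holds for singletons. It remains to show that $y_a+y_b\le\frac32w_{ab}$ for every pair $\{a,b\}\in E$. Say that the turn of $a$ comes first.
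\begin{enumerate}
\item If $s_{ab}<\frac12$, then $y_a+y_b\le w_a+w_b\le\frac32w_{ab}$ by \eqref{eq:saving}.
\item If $a$ or $b$ is passive, then $y_a+y_b\le\frac32\max(w_a,w_b)\le\frac32w_{ab}$.
\item Otherwise $s_{ab}\ge\frac12$, and both vertices are present and unserved at the turn of $a$. So $a$ is active, with a partner $j$ such that $s_{aj}\ge s_{ab}$. The right inequality of Observation~\ref{obs:key} gives $y_a+y_b\le\frac{w_a}{2s_{ab}}+w_b\le\frac32w_{ab}$. \qed
\end{enumerate}
\end{proof}

\subsection{The $k>2$ Case}

For larger $k$ and a common deadline $d$, \cite[Theorem~6]{PSST} gives the ratio $(2-\frac1d)(1+\log k)$ in polynomial time, together with a logarithmic hardness bound. Both follow from direct reductions to and from set cover, and we do not simplify them. We only record what the charge $w_j/2$ for passive vertices gives here. The bound is weaker for large $k$, but it is deterministic and allows heterogeneous deadlines.

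Call an edge \emph{available} if all its vertices are present and unserved. At the turn of an unserved vertex $i$, the algorithm \texttt{Half-Price} selects an available edge $e\ni i$, possibly $\{i\}$, that minimizes
\begin{equation}\label{eq:half}
w(e)-\frac12\sum_{j\in e\setminus\{i\}}w_j .
\end{equation}

\begin{theorem}
\texttt{Half-Price} is $\frac{k+1}2$-competitive for \onlinemin{}.
\end{theorem}

\begin{proof}
When $e$ is selected at the turn of $i$, call $i$ active, even if $e=\{i\}$. Let $y_i$ be the value of \eqref{eq:half}, and let $y_j=w_j/2$ for the other $j\in e$. Then $y(e)=w(e)$. Also $y_i\le w_i$, because $\{i\}$ was available.

Fix $f\in E$, and let $A$ be its set of active vertices. If $A$ is empty, then $y(f)\le\frac k2w(f)$ by monotonicity. Otherwise let $a\in A$ have the first turn. The edge $A$ is available at that turn, so $y_a\le w(A)-\frac12\sum_{j\in A\setminus\{a\}}w_j$. Adding $y_j\le w_j$ for $j\in A\setminus\{a\}$ and $y_j=w_j/2$ for $j\in f\setminus A$ gives
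\[
y(f)\le w(A)+\frac12\sum_{j\in f\setminus\{a\}}w_j\le\frac{k+1}2\,w(f).
\]
Thus \eqref{eq:fit} holds with $\rho=\frac{k+1}2$. \qed
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We gave short proofs of the two optimal competitive ratios of \cite{PSST}. For utility maximization, the optimum contains at most one of the edges revealed at each timestep, and edges revealed at least $d$ steps apart are disjoint. These two facts give the ratio $\frac1d$ in linear time. For cost minimization with $k=2$, charging a passive vertex half of its own cost reduces the ratio $\frac32$ to a check on single edges.

Our arguments do not settle the question, raised in \cite{PSST}, of whether randomization can beat $\frac32$ when $k=2$. It is enough for the second condition of \eqref{eq:fit} to hold in expectation, so random passive charges in the manner of \cite{DJK,Huang} would be a natural thing to try.

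\begin{thebibliography}{9}

\bibitem{Ahmadian}
Ahmadian, S., Chawla, S., Kumar, R., Purohit, M., Zhang, S.: A general framework for matching with delays. arXiv:2610.21285 (2026)

\bibitem{Ashlagi}
Ashlagi, I., Burq, M., Dutta, C., Jaillet, P., Saberi, A., Sholley, C.: Edge weighted online windowed matching. In: Proc.\ EC, pp.~729--742 (2019). See also arXiv:1808.03526

\bibitem{ABFR}
Awerbuch, B., Bartal, Y., Fiat, A., Ros\'en, A.: Competitive non-preemptive call control. In: Proc.\ SODA (1994)

\bibitem{DJK}
Devanur, N.R., Jain, K., Kleinberg, R.D.: Randomized primal-dual analysis of RANKING for online bipartite matching. In: Proc.\ SODA (2013)

\bibitem{FPZ}
Fung, S.P.Y., Poon, C.K., Zheng, F.: Improved randomized online scheduling of intervals and jobs. arXiv:1204.2933 (2012)

\bibitem{GS}
Gupta, A., Singla, S.: Random-order models. In: Beyond the Worst-Case Analysis of Algorithms, chap.~11. Cambridge University Press (2020). arXiv:2002.12159

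\bibitem{Huang}
Huang, Z., Kang, N., Tang, Z.G., Wu, X., Zhang, Y., Zhu, X.: How to match when all vertices arrive online. In: Proc.\ STOC (2018). arXiv:1802.03905

\bibitem{KN}
Kakimura, N., Nakayoshi, T.: Deterministic primal-dual algorithms for online $k$-way matching with delays. arXiv:2310.18071 (2023)

\bibitem{PSST}
Pavone, M., Saberi, A., Schiffer, M., Tsao, M.: Online hypergraph matching with delays. arXiv:2009.12022 (2020). Journal version: Operations Research \textbf{70}, 2194--2212 (2022)

\end{thebibliography}

\end{document}
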